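\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eqfd}{\stackrel{f.d.}{=}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimB}{\dim_{\mathcal B}}

\begin{document}
\sloppy
\title[Short proofs for operator scaling fields]
{Short Proofs for Operator Scaling Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e, Meerschaert and Scheffler constructed moving average and
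harmonizable operator scaling stable random fields. In the Gaussian case
they found the critical H\"older exponents and the dimension of the graph.
We give short, self-contained proofs of these theorems for an arbitrary
exponent matrix. For each representation, a single bound near the origin
gives existence and stochastic continuity. All the sample path results come
from one proposition, which needs the variance only on the coordinate axes
and is proved with the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real $d\times d$ matrix whose eigenvalues lie in the open right
half-plane, and write $c^E=\exp(E\log c)$. A real random field $X$ on $\rd$
is \emph{operator scaling} with exponent $E$ and index $H>0$ when
\begin{equation}\label{os}
\{X(c^Ex)\}_{x\in\rd}\eqfd\{c^HX(x)\}_{x\in\rd}\qquad(c>0),
\end{equation}
in the sense of finite-dimensional distributions. It has \emph{stationary
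increments} when
\begin{equation}\label{si}
\{X(x+h)-X(h)\}_{x\in\rd}\eqfd\{X(x)\}_{x\in\rd}\qquad(h\in\rd).
\end{equation}
Bierm\'e, Meerschaert and Scheffler \cite{BMS} constructed two families of
operator scaling stable random fields (OSSRFs) with stationary increments.
They proved that the Gaussian members have critical H\"older exponent
$H/a_p$ and graph dimension $d+1-H/a_p$, where $a_p$ is the largest real
part of an eigenvalue of $E$. They also found the exponent in each direction.

Their proofs use a calculus of polar coordinates adapted to $E$, with a
quasi-triangle inequality and an integration formula. The same coordinates
underlie the later work \cite{BL,KS,LWX,LX,So}. For the dimension, the
arguments known to us bound the variance from below in all spectral
components of the variable at once, and then estimate a multiple integral.
This is the method of \cite{BMS,So}. It is also the route indicated in
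\cite{LWX}, through Xiao's general theorem \cite[Theorem 6.1]{Xi}. Adler's
earlier theorem \cite{Ad} requires the same exponent in every direction.

Our aim is to prove the theorems of \cite{BMS} without these tools. Three
observations replace them. First, scaling turns a bound near the origin into
existence and stochastic continuity everywhere. Second, one complex
eigenvector gives the necessary condition for the harmonizable field, with
no distinction of cases. Third, if the variance is bounded below on
\emph{one} line through the origin, the triangle inequality gives a bound on
every parallel line. The dimension estimate thereby reduces to the
convergence of $\int_0^1t^{-s}\,dt$ for $s<1$. The sharpness of the H\"older
exponents then follows from the dimension.

The outside results used for the theorems are the Jordan form, the
definition of stable integrals, Kolmogorov's continuity criterion and
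Frostman's energy criterion. No result of \cite{BMS} is assumed. The Gaussian
statements of \cite{BMS} need two tacit provisos: the field must not vanish
identically, and the compact set under the graph must not be too small.
Remark \ref{provisos} shows that we cover every case in which those
statements are true.

Section 2 contains two preparatory lemmas. Section 3 proves Theorem 3.1 and
Corollary 3.2 of \cite{BMS}, on the moving average field. Section 4 proves
their Theorem 4.1 and Corollary 4.2, on the harmonizable field. Section 5
proves their Theorem 5.4, Corollary 5.5 and Theorem 5.6, on Gaussian sample
paths.

\section{$E$-homogeneous functions}

Let $0<a_1<\dots<a_p$ be the distinct real parts of the eigenvalues of $E$,
and let $\rd=V_1\oplus\dots\oplus V_p$ be the corresponding decomposition
into invariant subspaces. Put $W_i=V_1\oplus\dots\oplus V_i$, $W_0=\{0\}$ and
$q=\operatorname{trace}E$. The norm $\|\cdot\|$ is Euclidean, the $e_j$ are
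the coordinate vectors, and $C$ is a finite constant that may change from
line to line. The Jordan form gives
\begin{equation}\label{jordan}
\|r^Ev\|\le Cr^{a_i}(1+|\log r|)^d\,\|v\|\qquad(v\in V_i,\ r>0).
\end{equation}

\begin{defi}
A \emph{pseudo-norm} for $E$ is a continuous function
$\rho:\rd\to[0,\infty)$ that is positive off the origin and
$E$-homogeneous, meaning that $\rho(c^Ex)=c\rho(x)$ for all $c>0$.
\end{defi}

The name is taken from \cite{CV}. The facts in the next lemma are known
\cite{BL,BMS,CV}, and we prove them directly from the definition.

\begin{lemma}\label{pn}
Let $\rho$ be a pseudo-norm for $E$.
\begin{enumerate}
\item[(a)] The sets $\{\rho\le r\}$ are compact, and any other pseudo-norm
$\tau$ for $E$ satisfies $\tau\le C\rho$.
\item[(b)] For $s>0$, the function $\rho^{s-q}$ is locally integrable, and
$\rho^{-s-q}$ is integrable on $\{\rho\ge1\}$.
\item[(c)] If $u\in W_i\setminus W_{i-1}$, then
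$\rho(tu)=|t|^{1/a_i+o(1)}$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m>0$ be the minimum of $\rho$ on the unit sphere. If $\|x\|\ge1$,
then $r^Ex$ lies on that sphere for some $r\le1$, so $\rho(x)\ge m$. Hence
$\{\rho\le m/2\}$ is compact, and so are its linear images $\{\rho\le r\}$.
Any $x\ne0$ can be written as
\begin{equation}\label{normalize}
x=\rho(x)^E\theta,\qquad\text{with $\theta$ in the compact set $\{\rho=1\}$}.
\end{equation}
Thus $\tau(x)=\rho(x)\tau(\theta)\le C\rho(x)$.

(b) Since $\det r^E=r^q$, the volume of $\{\rho\le r\}=r^E\{\rho\le1\}$ is
proportional to $r^q$. So $\rho$ maps Lebesgue measure to a multiple of
$r^{q-1}dr$, and both claims follow.

(c) Let $0\ne v\in V_j$. Applying \eqref{jordan} to $r^{-E}v$ and to
$v=r^E(r^{-E}v)$ gives $\|r^{-E}v\|=r^{-a_j+o(1)}$ as $r\to0$. The component
of $u$ in $V_i$ therefore dominates the others, and
$\|r^{-E}u\|=r^{-a_i+o(1)}$. Now take $r=\rho(tu)$, which tends to $0$ with
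$t$. The vector $tr^{-E}u$ lies in $\{\rho=1\}$, so its norm stays away from
$0$ and $\infty$. Hence $|t|=r^{a_i+o(1)}$.
\end{proof}

Fix $0<\alpha\le2$. Let $Z_\alpha$ be a real symmetric and
$\widetilde Z_\alpha$ a complex isotropic $\alpha$-stable random measure on
$\rd$, both with Lebesgue control measure. Write $I(f)$ for
$\int f\,dZ_\alpha$ or for $\Re\int f\,d\widetilde Z_\alpha$. By
\cite[Chapters 3 and 6]{ST}, $I(f)$ is defined exactly when
$\int|f|^\alpha<\infty$, it is real-linear in $f$, and
\begin{equation}\label{cf}
\Exp\,e^{iI(f)}=\exp\Bigl(-\kappa\int_\rd|f|^\alpha\Bigr)
\end{equation}
for a constant $\kappa>0$. Both representations have the form $X(x)=I(f_x)$,
with kernels that satisfy
\begin{equation}\label{sym}
f_{c^Ex}=c^HD_cf_x,\qquad f_{x+h}-f_h=U_hf_x
\end{equation}
for linear maps $D_c$ and $U_h$ preserving $\int|\cdot|^\alpha$. (For the
first identity, compare \cite[Section 2]{LX}.) In particular, the function
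$\Gamma(x)=\int|f_x|^\alpha$ satisfies
\begin{equation}\label{gamma}
\Gamma(c^Ex)=c^{\alpha H}\Gamma(x).
\end{equation}

\begin{lemma}\label{kernel}
Assume \eqref{sym} with $H>0$. If $\Gamma$ is bounded on a neighborhood $N$
of $0$, then $X(x)=I(f_x)$ exists for all $x$, is stochastically continuous,
and satisfies \eqref{os} and \eqref{si}.
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\Gamma\le Cc^{\alpha H}$ on $c^EN$. These sets cover
$\rd$, so $\Gamma$ is finite. Each is a neighborhood of $0$, so
$\Gamma(x)\to0$ as $x\to0$. Applying \eqref{cf} and \eqref{sym} to linear
combinations of kernels gives \eqref{os} and \eqref{si}. Finally,
$X(x+h)-X(h)$ has the law of $X(x)$, which by \eqref{cf} tends to $0$ in
probability as $x\to0$.
\end{proof}

\section{Moving average representation}

Fix a pseudo-norm $\tau$ for $E$. In \cite{BMS} it is the radial part of the
polar coordinates, but any choice will do. For $\beta>0$, a pseudo-norm
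$\varphi$ for $E$ is \emph{$(\beta,E)$-admissible} if for all $0<A<B$ there
is a $C$ with
\begin{equation}\label{adm}
|\varphi(y+z)-\varphi(y)|\le C\tau(z)^\beta
\qquad(\tau(z)\le1,\ A\le\|y\|\le B).
\end{equation}

\begin{theorem}\label{MA}
Let $\varphi$ be $(\beta,E)$-admissible, $0<\alpha\le2$ and $0<H<\beta$. Then
\[
X_\varphi(x)=\int_\rd\bigl(\varphi(x-y)^{H-q/\alpha}
-\varphi(-y)^{H-q/\alpha}\bigr)\,Z_\alpha(dy)
\]
defines a stochastically continuous field satisfying \eqref{os} and
\eqref{si}.
\end{theorem}

\begin{proof}
The kernels satisfy \eqref{sym} with $D_cf(y)=c^{-q/\alpha}f(c^{-E}y)$ and
$U_hf(y)=f(y-h)$. Put $g=\varphi^{H-q/\alpha}$, so that
$\Gamma(x)=\int|g(y+x)-g(y)|^\alpha\,dy$. Power functions are Lipschitz near
$1$. So \eqref{adm} and Lemma \ref{pn}(a) provide an $\varepsilon>0$ with
\[
|g(\theta+z)-g(\theta)|\le C\varphi(z)^\beta
\qquad(\varphi(\theta)=1,\ \varphi(z)\le\varepsilon).
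\]
By Lemma \ref{kernel} it suffices to bound $\Gamma(x)$ uniformly for
$\varphi(x)\le\varepsilon$.

If $\varphi(y)\le1$, then $y$ and $y+x$ lie in a fixed ball. These $y$
contribute a bounded amount, since $g^\alpha=\varphi^{\alpha H-q}$ is locally
integrable by Lemma \ref{pn}(b). If $r=\varphi(y)>1$, take $\theta=r^{-E}y$
and $z=r^{-E}x$. Then $\varphi(z)\le\varepsilon/r$, and
\[
|g(y+x)-g(y)|^\alpha=r^{\alpha H-q}\,|g(\theta+z)-g(\theta)|^\alpha
\le C\varphi(y)^{-\alpha(\beta-H)-q}.
\]
This is integrable on $\{\varphi>1\}$, again by Lemma \ref{pn}(b).
\end{proof}

\begin{remark}\label{MAfacts}
Section 5 needs two more facts, noted in \cite[Remark 2.9]{BMS} and
\cite[Remark 2.1]{LX} respectively.

(i) \emph{We have $\beta\le a_1$, and hence $H<a_1$.} Let $0\ne u\in V_1$
and $s>0$. By \eqref{adm} and Lemma \ref{pn}(c),
$|\varphi(su+tu)-\varphi(su)|\le|t|^{\beta/a_1+o(1)}$ as $t\to0$. If
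$\beta>a_1$, then $s\mapsto\varphi(su)$ has derivative zero on $(0,\infty)$,
which contradicts $\varphi(0)=0<\varphi(u)$.

(ii) \emph{If $H\ne q/\alpha$, then $\Gamma(x)>0$ for $x\ne0$.} Indeed,
$\Gamma(x)=0$ forces $\varphi(y+x)=\varphi(y)$ for almost all $y$, hence for
all $y$ by continuity. Taking $y=0$ gives $x=0$.
\end{remark}

\section{Harmonizable representation}

The transpose $E^t$ has the same eigenvalues as $E$, so Section 2 applies to
it with the same $a_i$ and $q$.

\begin{theorem}\label{HA}
Let $\psi$ be a pseudo-norm for $E^t$, $0<\alpha\le2$ and $H\in\rr$. Then
\[
X_\psi(x)=\Re\int_\rd\bigl(e^{i\ip x\xi}-1\bigr)\,\psi(\xi)^{-H-q/\alpha}
\,\widetilde Z_\alpha(d\xi)
\]
defines a stochastically continuous field if and only if $0<H<a_1$. In that
case $X_\psi$ satisfies \eqref{os} and \eqref{si}.
\end{theorem}

\begin{proof}
Here \eqref{sym} holds with $D_cf(\xi)=c^{q/\alpha}f(c^{E^t}\xi)$ and
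$U_hf(\xi)=e^{i\ip h\xi}f(\xi)$. Clearly $\Gamma(x)>0$ for $x\ne0$.

Suppose $0<H<b<a_1$. By \eqref{jordan} and \eqref{normalize},
$\|\xi\|\le C\psi(\xi)^b$ on $\{\psi\le1\}$. For $\|x\|\le1$ we have
$|e^{i\ip x\xi}-1|\le\min(\|\xi\|,2)$, and so
\[
\Gamma(x)\le C\int_{\psi\le1}\psi^{\alpha(b-H)-q}
+C\int_{\psi>1}\psi^{-\alpha H-q}.
\]
This is finite by Lemma \ref{pn}(b), and Lemma \ref{kernel} applies.

Conversely, let $X_\psi$ exist and be stochastically continuous. Then
$\Gamma(c^Ex)\to0$ as $c\to0$, so $H>0$ by \eqref{gamma}. Choose an
eigenvector $v\in\mathbb C^d$ of $E$ whose eigenvalue has real part $a_1$,
and put $\ell(\xi)=\sum_jv_j\xi_j$. Then
$|\ell(r^{E^t}\xi)|=r^{a_1}|\ell(\xi)|$, and a change of variables gives
\[
J(r):=\int_{\psi\le r}|\ell|^\alpha\,\psi^{-\alpha H-q}
=r^{\alpha(a_1-H)}J(1).
\]
We have $J(1)>0$, since $\ell\ne0$ almost everywhere. For a small fixed
$\delta>0$ we have $|\ell(\xi)|\le C\max_j|e^{i\delta\xi_j}-1|$ on the compact
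set $\{\psi\le1\}$, so $J(1)\le C\sum_j\Gamma(\delta e_j)<\infty$. By
dominated convergence $J(r)\to0$ as $r\to0$. Therefore $H<a_1$.
\end{proof}

\section{Gaussian OSSRFs}

We keep the terminology of \cite{BMS,BE}.

\begin{defi}
A field has \emph{critical H\"older exponent} $\gamma\in(0,1)$ if almost
surely its paths are H\"older of every order $s<\gamma$ on every compact set,
and are not H\"older of any order $s\in(\gamma,1)$ on any ball. The
\emph{directional regularity} of $X$ in direction $u$ is the critical
H\"older exponent of $t\mapsto X(tu)$.
\end{defi}

Write $\mathcal G_K(Y)=\{(x,Y(x)):x\in K\}$ for the graph of $Y$ over $K$,
and $\dimH$, $\dimB$ for Hausdorff and box dimension. We use two classical
criteria.

\emph{Kolmogorov} \cite[Theorem 3.23]{Ka}: if a field on $\rr^k$ satisfies
$\Exp|Y(x)-Y(y)|^n\le C\|x-y\|^{k+b}$ on bounded sets, with $n,b>0$, then it
has a version that is locally H\"older of every order less than $b/n$.

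\emph{Frostman} \cite[Theorem 4.13(a)]{Fa}: if a compact set $F$ carries a
nonzero finite measure $\nu$ with
$\iint\|z-z'\|^{-w}\,\nu(dz)\,\nu(dz')<\infty$, then $\dimH F\ge w$.

The next proposition assumes no scaling property. Its proof follows the
usual energy method, as in \cite{Ad,BMS}. Comparing directions through the
triangle inequality goes back at least to \cite{BE,DH}, and working line by
line is in the spirit of Marstrand's slicing theorem \cite{Mar}. The step
that shortens the argument is \eqref{key}.

\begin{prop}\label{axes}
Let $Y$ be a centered Gaussian field on $\rr^k$ with stationary increments
and $Y(0)=0$, and put $\sigma(x)=(\Exp\,Y(x)^2)^{1/2}$. Suppose that
\[
\sigma(te_j)=|t|^{\gamma_j+o(1)}\quad\text{as }t\to0\qquad(1\le j\le k),
\]
where $\gamma=\min_j\gamma_j\in(0,1)$. Then $Y$ has a continuous version.
Every such version has critical H\"older exponent $\gamma$, and for each
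compact $K\subset\rr^k$ of positive Lebesgue measure,
\[
\dimH\mathcal G_K(Y)=\dimB\mathcal G_K(Y)=k+1-\gamma\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
Since $\sigma(x-y)$ is the $L^2$ distance between $Y(x)$ and $Y(y)$,
\begin{equation}\label{tri}
|\sigma(x)-\sigma(y)|\le\sigma(x\pm y)\le\sigma(x)+\sigma(y).
\end{equation}

\emph{Upper bound.} Let $0<s<\gamma$. By \eqref{tri},
$\sigma(x)\le\sum_j\sigma(x_je_j)\le C\|x\|^s$ near $0$, and hence on bounded
sets. In particular $\sigma$ is continuous. As $Y$ is Gaussian,
$\Exp|Y(x)-Y(y)|^n\le C_n\|x-y\|^{ns}$ on bounded sets for every $n$. By
Kolmogorov's criterion, $Y$ has a version that is locally H\"older of every
order $s<\gamma$. Any continuous version agrees with it almost surely, and we
fix one.

The set $K$ meets $O(r^{-k})$ cubes of a grid of mesh $r$. Above each of
them, the graph of an $s$-H\"older function is covered by $O(r^{s-1})$ cubes
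of side $r$. Thus
\begin{equation}\label{box}
Y\text{ is $s$-H\"older on }K\quad\Longrightarrow\quad
\overline{\dim}_{\mathcal B}\,\mathcal G_K(Y)\le k+1-s.
\end{equation}
So the upper box dimension is almost surely at most $k+1-\gamma$.

\emph{Lower bound.} Say $\gamma=\gamma_1$. Fix $s\in(\gamma,1)$, and let $r$
be so small that $\sigma(te_1)\ge|t|^s$ for $|t|\le2r$. Given $z\in\rr^k$, let
$t_0$ minimize $\sigma(z+te_1)$ over $|t|\le r$. For all such $t$,
\eqref{tri} gives
\begin{equation}\label{key}
|t-t_0|^s\le\sigma\bigl((t-t_0)e_1\bigr)
\le\sigma(z+te_1)+\sigma(z+t_0e_1)\le2\sigma(z+te_1).
\end{equation}
Integrating first along the lines parallel to $e_1$, we obtain
\begin{equation}\label{cube}
\int_{[-r,r]^k}\frac{dx}{\sigma(x)}
\le(2r)^{k-1}\int_{-2r}^{2r}\frac{2\,dt}{|t|^s}=Cr^{k-s}.
\end{equation}

Let $\Delta(x,y)$ be the distance between $(x,Y(x))$ and $(y,Y(y))$. The
event $\Delta(x,y)\le r$ is empty unless $\|x-y\|\le r$. Its probability is
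at most $r/\sigma(x-y)$, because the standard normal density is less than
$1/2$. So \eqref{cube} gives, for small $r$,
\begin{equation}\label{pairs}
M(r):=\int_K\int_K\Prob\bigl(\Delta(x,y)\le r\bigr)\,dx\,dy\le Cr^{k+1-s}.
\end{equation}
Since $M$ is also bounded, for $0<w<k+1-s$ we have
\[
\Exp\int_K\int_K\Delta(x,y)^{-w}\,dx\,dy
=w\int_0^\infty M(r)\,r^{-w-1}\,dr<\infty.
\]
Frostman's criterion, applied to Lebesgue measure on $K$ lifted to the graph,
shows that $\dimH\mathcal G_K(Y)\ge w$ almost surely. Let $s\downarrow\gamma$
and $w\uparrow k+1-\gamma$ along sequences. As Hausdorff dimension is at most
lower box dimension, the dimension formula follows.

Almost surely this formula holds at once for all closed balls with rational
center and radius. By \eqref{box}, $Y$ is then not H\"older of any order
$s\in(\gamma,1)$ on any ball.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha=2$. Let $X$ be the field $X_\varphi$ of Theorem \ref{MA} with
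$H\ne q/2$, or the field $X_\psi$ of Theorem \ref{HA} with $0<H<a_1$. Then
$X$ has a continuous version, and every such version has the following
properties.
\begin{enumerate}
\item[(a)] For $u\in W_i\setminus W_{i-1}$, the directional regularity in
direction $u$ is $H/a_i$, and the graph of $t\mapsto X(tu)$ over $[0,1]$ has
Hausdorff and box dimension $2-H/a_i$ almost surely.
\item[(b)] The critical H\"older exponent of $X$ is $H/a_p$, and for each
compact $K\subset\rd$ of positive Lebesgue measure,
\[
\dimH\mathcal G_K(X)=\dimB\mathcal G_K(X)=d+1-H/a_p\quad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{cf}, the standard deviation of $X(x)$ is
$\sigma(x)=(2\kappa\Gamma(x))^{1/2}$. It tends to $0$ at the origin, so it is
continuous by \eqref{tri}. By Remark \ref{MAfacts} and Section 4, it is
positive off the origin and $H<a_1$. In view of \eqref{gamma},
$\sigma^{1/H}$ is itself a pseudo-norm for $E$. Lemma \ref{pn}(c) now gives
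\[
\sigma(tu)=|t|^{H/a_i+o(1)}\qquad(u\in W_i\setminus W_{i-1}).
\]
For (a), apply Proposition \ref{axes} with $k=1$ to $t\mapsto X(tu)$. For
(b), apply it with $k=d$ to $X$. Some coordinate vector lies outside the
proper subspace $W_{p-1}$, so $\gamma=H/a_p$.
\end{proof}

\begin{remark}\label{provisos}
The statements in \cite{BMS} do not exclude $H=q/2$ and put no condition on
the compact set $K$. We check that no valid case has been lost.

If $H=q/2$, then $X_\varphi$ vanishes identically and the conclusions are
false. Since $H<a_1\le q/d$, this happens only for $d=1$. An example is
$E=1$, $\varphi(x)=|x|$, $H=1/2$.

The dimension formula also fails if $K$ is a point. The proof in \cite{BMS}
uses Lebesgue measure on $K$, as we did. In fact the formula of
Proposition \ref{axes}, and so that of Theorem \ref{main}(b), holds
\emph{exactly} for the compact sets of full Hausdorff dimension. The counting
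behind \eqref{box}, applied to arbitrary covers of $K$, gives
$\dimH\mathcal G_K(Y)\le\dimH K+1-\gamma$. So $\dimH K=k$ is necessary.

Conversely, let $\dimH K=k$ and let $\varepsilon>0$ be small. Frostman's
lemma \cite[Theorem 8.8]{Mat} gives a probability measure $\mu$ on $K$ for
which every ball of radius $\delta$ has mass at most
$C\delta^{k-\varepsilon}$. Take $\delta=r^{2/\gamma}$ with $r$ small, so that
$\delta\le r$ and $\sigma(h)\le r$ for $\|h\|\le\delta$. If $\|x-y\|\le r$
and $\|z-(x-y)\|\le\delta$, then $\|z\|\le2r$ and, by \eqref{tri},
\[
\Prob\bigl(\Delta(x,y)\le r\bigr)\le\min\Bigl(1,\frac r{\sigma(x-y)}\Bigr)
\le\frac{2r}{\sigma(x-y)+r}\le\frac{2r}{\sigma(z)}.
\]
Averaging over these $z$, integrating against $\mu\otimes\mu$ and using
\eqref{cube}, we get
\[
\iint\Prob\bigl(\Delta(x,y)\le r\bigr)\,\mu(dx)\,\mu(dy)
\le C\delta^{-\varepsilon}\int_{\|z\|\le2r}\frac{r\,dz}{\sigma(z)}
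\le Cr^{k+1-s-2\varepsilon/\gamma}.
\]
This replaces \eqref{pairs}. The proof ends as before, with $\mu$ in place of
Lebesgue measure and $\varepsilon\downarrow0$.
\end{remark}

\end{document}
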